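\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{clm}[thm]{Claim}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}
\newtheorem{problem}[thm]{Problem}
\newtheorem{conjecture}[thm]{Conjecture}

\newcommand{\MBarrow}{\xrightarrow{MB}}
\newcommand{\cF}{\mathcal{F}}

\title{A substitute for strategy stealing in biased Maker-Breaker games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
If every $2$-colouring of the edges of a graph $G$ contains a monochromatic copy of $H$, then strategy stealing shows that Maker can claim a copy of $H$ in the unbiased Maker-Breaker game on $G$. The argument fails once Breaker may claim $b\geq 2$ edges per turn. Allin, Barkey and Clemens conjectured that the conclusion survives if two colours are replaced by $b+1$.

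We show that this conjecture is false for every $b\geq 2$, but that it becomes true for every graph $H$ when $b+1$ is replaced by a polynomial in $b$. For the triangle, $O(b)$ colours suffice. Both positive results come from a structure theorem for arbitrary games with winning sets of size at most $r$: if Breaker wins with bias $b$, then there is a graph of maximum degree $O_r(b^{r-1})$ on the board that has an edge inside every winning set. Thus, up to a polynomial change of the bias, every win of Breaker is a win by pairing. The exponent $r-1$ is best possible, and the proof yields strategies that can be computed in polynomial time.
\end{abstract}

\maketitle

\section{Introduction}

A finite hypergraph $(X,\cF)$ and an integer $b\geq 1$ define the $(1:b)$ \emph{Maker-Breaker game}. Two players take turns in claiming free elements of the \emph{board} $X$. Maker starts and takes one element per turn, while Breaker takes at most $b$. Maker wins if she ever owns all elements of a \emph{winning set} $F\in\cF$, and Breaker wins if the board is exhausted before this happens.

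The \emph{chromatic number} $\chi(\cF)$ is the least number of colours needed to colour $X$ so that no winning set is monochromatic. The oldest link between positional games and Ramsey theory, going back to Hales and Jewett~\cite{HJ}, is that Maker wins the $(1:1)$ game whenever $\chi(\cF)>2$; see also~\cite{BeckBook}. This paper is about what remains of this link when $b\geq 2$.

\subsection{Some background on Ramsey graphs and winnable graphs}

Let $H$ be a graph without isolated vertices. We write $G\rightarrow_q H$ if every $q$-colouring of $E(G)$ contains a monochromatic copy of $H$. In the \emph{$H$-game} on $G$, the board is $E(G)$ and the winning sets are the edge sets of the copies of $H$. So $G\rightarrow_q H$ says that this game has chromatic number larger than $q$. Following Allin, Barkey and Clemens~\cite{ABC}, we write $G\MBarrow_b H$ if Maker wins the $(1:b)$ $H$-game on $G$.

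These authors develop a theory of minimal winnable graphs in parallel to that of minimal Ramsey graphs. The two are connected by the fact that $G\rightarrow_2 H$ implies $G\MBarrow_1 H$. This is proved by strategy stealing, which needs the two players to be symmetric. For biased games they propose the following.

\begin{conjecture}[Conjecture 6.1 in~\cite{ABC}]\label{conj:ABC}
If $G\rightarrow_{b+1}H$, then $G\MBarrow_b H$.
\end{conjecture}

For particular boards much is known. Examples are complete graphs~\cite{BL}, random graphs~\cite{NSS} and hypergraphs satisfying suitable regularity conditions~\cite{KRSS}. These results rest on the winning sets being numerous and evenly distributed, which the Ramsey property alone does not guarantee.

For a general board, there is an easy bound that depends on its size. If Breaker wins, then Maker can still claim a $1/(b+1)$ fraction of any prescribed set, and her elements contain no winning set. Repeating this gives $\chi(\cF)\leq (b+1)\ln|X|+1$. The difficulty is to remove the dependence on $|X|$. Questions of this kind go back to Duffus, {\L}uczak and R\"odl~\cite{DLR}, who asked whether Maker can claim an odd cycle in the $(1:2)$ game on the vertices of every graph of large chromatic number. Partial answers to this and related questions are given in~\cite{AHK,FGK}.

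\subsection{Colourings and biased games}

Our first result is that Conjecture~\ref{conj:ABC} holds for every graph $H$ if polynomially many colours are allowed. The number of colours does not depend on $G$.

\begin{thm}\label{thm:ramsey}
Let $H$ be a graph with $r\geq 2$ edges and without isolated vertices, and let $b\geq 1$. If $G\rightarrow_q H$ for some $q>r(r-1)b(b+1)^{r-2}$, then $G\MBarrow_b H$.
\end{thm}

This has nothing to do with graphs. Call a graph $\Gamma$ on the vertex set $X$ a \emph{pairing graph} for $(X,\cF)$ if every winning set contains both endpoints of some edge of $\Gamma$. A pairing graph of maximum degree $\Delta\geq 1$ gives Breaker a very simple win with bias $\Delta$: after each move of Maker, he claims all free neighbours of her element. For $\Delta=1$ this is the classical pairing strategy. Our main theorem is a converse.

\begin{thm}\label{thm:pairing}
Let $r\geq 2$ and $b\geq 1$, and let $(X,\cF)$ be a hypergraph all of whose winning sets have at most $r$ elements. If Breaker wins the $(1:b)$ game on $(X,\cF)$, then $(X,\cF)$ has a pairing graph of maximum degree at most
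$$r(r-1)\,b\,(b+1)^{r-2}.$$
In particular, $\chi(\cF)\leq r(r-1)b(b+1)^{r-2}+1$.
\end{thm}

Breaker's strategy may depend on the whole history of the game, and the hypergraph may be arbitrarily irregular. Still, at polynomial cost in the bias, he can play with a fixed list of answers to each move. The theorem applies equally to games on arithmetic progressions, on combinatorial lines or on copies of a fixed hypergraph. Its degree bound has the right order of magnitude.

\begin{prop}\label{prop:sharp}
For every $r\geq 3$ there is $c>0$ such that the following holds for infinitely many $b$. There is an $r$-uniform hypergraph on which Breaker wins the $(1:b)$ game, while every pairing graph has maximum degree at least $cb^{r-1}$.
\end{prop}

Strategy stealing does not say how to win, and deciding the winner of an unbiased game is PSPACE-complete already for $5$-uniform hypergraphs~\cite{Koepke}. In contrast, our proof is constructive.

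\begin{cor}\label{cor:algorithm}
For fixed $r$ there is a polynomial-time algorithm which, given $b$ and a hypergraph with winning sets of size at most $r$, finds either a winning strategy for Maker in the $(1:b)$ game or a pairing graph as in Theorem~\ref{thm:pairing}. In the first case each move of Maker is computed in polynomial time.
\end{cor}

When no two elements share many winning sets, the exponent in the bound on the chromatic number can be halved. For the triangle, this proves Conjecture~\ref{conj:ABC} up to an absolute constant factor.

\begin{thm}\label{thm:codegree}
For all $r\geq 3$ and $m\geq 1$ there is a constant $C$ with the following property. Let $(X,\cF)$ be $r$-uniform, with any two elements in at most $m$ common winning sets. If Breaker wins the $(1:b)$ game on $(X,\cF)$, then $\chi(\cF)\leq Cb^{(r-1)/2}$.

In particular, there is an integer $C$ such that $G\rightarrow_{Cb}K_3$ implies $G\MBarrow_b K_3$ for all $G$ and $b$.
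\end{thm}

Finally, we show that the conjecture is false as stated, and that the size of the winning sets cannot be omitted from Theorem~\ref{thm:pairing}. Here $S_n$ is the star with $n$ edges, $P_3$ is the path with two edges, and $kF$ denotes $k$ vertex-disjoint copies of $F$.

\begin{thm}\label{thm:counter}
The following holds:
\begin{enumerate}
\item[(a)] Let $b\geq 2$, $G=(b+2)S_{b+2}$ and $H=2P_3$. Then $G\rightarrow_{b+1}H$, but Breaker wins the $(1:b)$ $H$-game on $G$.
\item[(b)] For every $k$ there is a hypergraph of chromatic number at least $k$ on which Breaker wins the $(1:2)$ game.
\end{enumerate}
\end{thm}

We do not determine the optimal number of colours for general $H$; see Section~\ref{sec:concluding}. Also, we know~\cite{DLR} only through later accounts such as~\cite{FGK}. We therefore claim no priority for Theorem~\ref{thm:counter}(b), or for the bare existence of some bound on $\chi(\cF)$ in terms of $r$ and $b$.

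\medskip

\textbf{Organization of the paper.} Section~\ref{sec:prelim} contains notation and the results we quote. In Section~\ref{sec:pairing} we prove Theorem~\ref{thm:pairing} and deduce Theorem~\ref{thm:ramsey}, Proposition~\ref{prop:sharp} and Corollary~\ref{cor:algorithm}. Theorem~\ref{thm:codegree} is proved in Section~\ref{sec:codegree}, and Theorem~\ref{thm:counter} in Section~\ref{sec:counter}. Section~\ref{sec:concluding} lists open problems.

\section{Preliminaries and Notation}\label{sec:prelim}

An element is \emph{free} if neither player has claimed it. For a hypergraph $(X,\cF)$, let $\Delta_2(\cF)$ be the largest number of winning sets that contain two given elements. For $Y\subseteq X$, let $\cF[Y]$ be the hypergraph on $Y$ formed by the winning sets contained in $Y$. Giving the parts of a partition $X=Y_1\cup\dots\cup Y_k$ disjoint sets of colours shows that
\begin{equation}\label{eq:subadditive}
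\chi(\cF)\leq \chi(\cF[Y_1])+\dots+\chi(\cF[Y_k]).
\end{equation}
For a real function $z$ on $X$ and $U\subseteq X$, we put $z(U)=\sum_{u\in U}z(u)$.

The following criterion of Beck is the model for our Lemma~\ref{lem:criterion}. We state it for comparison only.

\begin{thm}[Beck~\cite{Beck82}]\label{thm:beck}
Maker wins the $(1:b)$ game on $(X,\cF)$ if
$$\sum_{F\in\cF}(b+1)^{-|F|}>\frac{b^2}{(b+1)^3}\,\Delta_2(\cF)\,|X|.$$
\end{thm}

We use the Local Lemma in its symmetric form.

\begin{thm}[Local Lemma~\cite{EL,AS}]\label{thm:LLL}
Consider finitely many events, each of probability at most $p$ and each mutually independent of all but at most $d$ of the others. If $ep(d+1)\leq 1$, then with positive probability none of them occurs.
\end{thm}

For Proposition~\ref{prop:sharp} we need Breaker's side of the following result.

\begin{thm}[Kusch, Ru\'e, Spiegel and Szab\'o~\cite{KRSS}]\label{thm:KRSS}
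Let $r\geq 3$ be fixed. The threshold bias of the game on $\{1,\dots,n\}$ whose winning sets are the $r$-term arithmetic progressions is $\Theta(n^{1/(r-1)})$.
\end{thm}

\section{Winning strategies and pairing graphs}\label{sec:pairing}

In this section we prove Theorem~\ref{thm:pairing}. The term $\Delta_2(\cF)|X|$ in Theorem~\ref{thm:beck} makes that criterion weak on irregular hypergraphs. We replace it with a sum of individual weights, one for each element. The resulting condition is the dual of a linear program for pairing graphs.

\subsection{A weighted criterion for Maker}

The proof below follows Beck's potential method. The change is that Maker discounts each element by its weight when she chooses her move.

\begin{lemma}\label{lem:criterion}
Let $(X,\cF)$ be a hypergraph and $b\geq 1$. Suppose that $y:\cF\to\mathbb{R}_{\geq 0}$ and $z:X\to\mathbb{R}_{\geq 0}$ satisfy
\begin{equation}\label{eq:codegree}
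\sum_{F\supseteq\{u,v\}}y(F)\leq z(u)+z(v)\qquad\text{for all distinct }u,v\in X
\end{equation}
and
\begin{equation}\label{eq:total}
\sum_{F\in\cF}y(F)(b+1)^{2-|F|}>2b\,z(X).
\end{equation}
Then Maker wins the $(1:b)$ game on $(X,\cF)$.
\end{lemma}

\begin{proof}
In any position of the game, give a winning set $F$ the \emph{value} $0$ if Breaker owns one of its elements. Otherwise give it the value $y(F)(b+1)^{2-f}$, where $f$ is the number of its free elements. Let $\Phi$ be the total value of all winning sets. Let $\Phi(u)$ be the total value of those containing $u$, and $\Phi(u,v)$ that of those containing both $u$ and $v$.

If $u$ and $v$ are distinct free elements, then every winning set containing both has $f\geq 2$, and so has value at most $y(F)$. Hence~\eqref{eq:codegree} gives
\begin{equation}\label{eq:pair}
\Phi(u,v)\leq z(u)+z(v).
\end{equation}

Maker always claims a free element $x$ that maximizes $\Phi(x)-bz(x)$. Consider one round, and let $\Phi$ and $\Phi'$ refer to the positions just before and just after her move. The move multiplies the value of every winning set containing $x$ by $b+1$. Therefore $\Phi'=\Phi+b\Phi(x)$.

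Let $u\neq x$ be free. By the choice of $x$ we have $\Phi(u)\leq\Phi(x)-bz(x)+bz(u)$. Together with~\eqref{eq:pair}, this yields
$$
\Phi'(u)=\Phi(u)+b\Phi(u,x)\leq \Phi(x)+2bz(u).
$$
Suppose that Breaker answers with a set $U$, where $|U|\leq b$. This lowers the total value by at most
$$\sum_{u\in U}\Phi'(u)\leq b\Phi(x)+2b\,z(U).$$
So the whole round lowers it by at most $2b\,z(U)$.

The sets claimed by Breaker in different rounds are disjoint. Thus the total value drops by at most $2b\,z(X)$ during the game. Its initial value is the left-hand side of~\eqref{eq:total}, so it is still positive when no free element remains. At that point a winning set of positive value belongs entirely to Maker.
\end{proof}

Taking $y\equiv 1$ and $z\equiv\Delta_2(\cF)/2$ recovers Theorem~\ref{thm:beck} up to a factor $(b+1)/b$.

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:pairing}]
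Since Breaker wins, every winning set has at least two elements. Consider the following linear program, with a non-negative variable $x(uv)$ for each pair of distinct elements and one further non-negative variable $\Delta$:
\begin{equation}\label{eq:LP}
\begin{aligned}
\text{minimize } \Delta \quad\text{subject to}\quad
&\sum_{\{u,v\}\subseteq F}x(uv)\geq (b+1)^{2-|F|} &&\text{for all }F\in\cF,\\
&\sum_{u\neq v}x(uv)\leq\Delta &&\text{for all }v\in X.
\end{aligned}
\end{equation}
It is feasible and bounded. Its dual has non-negative variables $y(F)$ and $z(v)$. It asks to maximize $\sum_F y(F)(b+1)^{2-|F|}$ subject to~\eqref{eq:codegree} and $z(X)\leq 1$.

If the common optimum exceeded $2b$, then an optimal dual solution would satisfy~\eqref{eq:total}, and Maker would win by Lemma~\ref{lem:criterion}. Hence~\eqref{eq:LP} has a solution with $\Delta\leq 2b$. Fix one, and let $\Gamma$ consist of the pairs $uv$ with
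$$x(uv)\geq\theta:=\binom{r}{2}^{-1}(b+1)^{2-r}.$$
A winning set contains at most $\binom r2$ pairs, and their $x$-values sum to at least $(b+1)^{2-r}$. So one of them lies in $\Gamma$, and $\Gamma$ is a pairing graph. Its maximum degree is at most
$$2b/\theta=r(r-1)b(b+1)^{r-2}.$$
Finally, a proper colouring of $\Gamma$ leaves no winning set monochromatic, which gives the bound on $\chi(\cF)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ramsey}]
The winning sets of the $H$-game on $G$ have $r$ elements. If Breaker won, then by Theorem~\ref{thm:pairing} there would be a $q$-colouring of $E(G)$ without a monochromatic copy of $H$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:algorithm}]
If some winning set has at most one element, then Maker wins at once. Otherwise solve~\eqref{eq:LP} and its dual, which have polynomial size. If the optimum is at most $2b$, output $\Gamma$. If it is larger, output $y$ and $z$. Maker's rule in Lemma~\ref{lem:criterion} can then be evaluated in polynomial time.
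\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
Consider the $r$-term arithmetic progressions in $\{1,\dots,n\}$. By Theorem~\ref{thm:KRSS}, Breaker wins with some bias $b=\Theta(n^{1/(r-1)})$. There are $\Omega(n^2)$ progressions, and two given numbers lie in at most $\binom r2$ of them. Hence every pairing graph has $\Omega(n^2)$ edges, and its maximum degree is $\Omega(n)=\Omega(b^{r-1})$.
\end{proof}

\section{Games with bounded pair degrees}\label{sec:codegree}

In this section we prove Theorem~\ref{thm:codegree}. A proper colouring of a pairing graph is wasteful, because the two ends of an edge may share a colour as long as the rest of the winning set does not. The following notion records what we can exploit.

\begin{definition}
A hypergraph $(X,\cF)$ is \emph{$D$-marked} if a two-element subset $p(F)$ has been chosen in every $F\in\cF$, such that each element of $X$ lies in $p(F)$ for at most $D$ sets $F$.
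\end{definition}

\begin{lemma}\label{lem:marked}
For all $r\geq 3$ and $m\geq 1$ there is a constant $C$ such that, for every real $D\geq 1$, every $D$-marked $r$-uniform hypergraph with $\Delta_2(\cF)\leq m$ satisfies $\chi(\cF)\leq C\sqrt D$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:codegree}]
Take the pairing graph given by Theorem~\ref{thm:pairing}, and mark one of its edges in every winning set. A pair is marked at most $m$ times, so the hypergraph is $D$-marked with $D=m\,r(r-1)b(b+1)^{r-2}$. Now apply Lemma~\ref{lem:marked}. For the last statement, note that two edges of a graph lie in at most one common triangle.
\end{proof}

If all degrees were at most $D$, then Lemma~\ref{lem:marked} would follow directly from the Local Lemma, as in~\cite{EL}. But an element can be an unmarked member of arbitrarily many winning sets. We deal with this by sorting the elements into levels. We then colour in rounds with new colours in each round, in the spirit of semi-random colouring arguments such as~\cite{FM}.

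\subsection{Preparation}

\begin{lemma}\label{lem:levels}
Let $(X,\cF)$ be $r$-uniform and $D$-marked, where $D\geq 1$. Then there are a function $\ell:X\to\mathbb{N}_0$ and a partition $X=Y_0\cup Y_1$ such that, with $\ell(F):=\min_{x\in F}\ell(x)$, the following holds for $Y\in\{Y_0,Y_1\}$:
\begin{enumerate}
\item[(i)] If $F\in\cF[Y]$ and $u\in p(F)$, then $\ell(u)=\ell(F)$.
\item[(ii)] Every $x\in Y$ lies in at most $2r^2D^2$ sets $F\in\cF[Y]$ with $\ell(F)=\ell(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $A$ be the $X\times X$ matrix whose entry $A_{xu}$ counts the sets $F$ with $x\in F$ and $u\in p(F)$. Its column sums are at most $rD$. Hence the series
$$w=\sum_{k\geq 0}\Big(\frac{A}{2rD}\Big)^{k}\mathbf 1$$
converges, and $w=\mathbf 1+Aw/(2rD)$. Thus every $x\in X$ satisfies $w(x)\geq 1$ and
\begin{equation}\label{eq:weights}
\sum_{F\ni x}\ \sum_{u\in p(F)}w(u)\leq 2rD\,w(x).
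\end{equation}
Put $\ell(x)=\lfloor\log_{2rD}w(x)\rfloor$, and let $Y_i$ be the set of elements with $\ell(x)\equiv i\pmod 2$.

If $x\in F$ and $u\in p(F)$, then~\eqref{eq:weights} gives $\ell(u)\leq\ell(x)+1$. If moreover $F\subseteq Y$, then $\ell(u)$ and $\ell(x)$ have the same parity, so $\ell(u)\leq\ell(x)$. This proves~(i).

Now let $x\in F\in\cF[Y]$ with $\ell(F)=\ell(x)$. By (i), both elements $u\in p(F)$ have $\ell(u)=\ell(x)$, and hence $w(u)>w(x)/(2rD)$. So $F$ contributes more than $w(x)/(rD)$ to the left-hand side of~\eqref{eq:weights}. This proves~(ii).
\end{proof}

We call $\ell(x)$ the \emph{level} of $x$. The next lemma describes one round of the colouring.

\begin{lemma}\label{lem:round}
For all $r\geq 3$ and $m\geq 1$ there is $D_0\geq 64$ such that the following holds for $D\geq D_0$. Let $(X,\cF)$ be $r$-uniform and $D$-marked with $\Delta_2(\cF)\leq m$, and let $Y$ be one of the two sets given by Lemma~\ref{lem:levels}. Then there is $S\subseteq Y$ such that $\cF[S]$ is $(D/64)$-marked and
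$$\chi(\cF[Y\setminus S])\leq K:=\big\lceil\sqrt{512mD}\,\big\rceil.$$
\end{lemma}

\begin{proof}
In this proof we only consider elements of $Y$ and sets in $\cF[Y]$. Given a colouring, call an element $u$ \emph{spoiled} if $u\in p(F)$ for some monochromatic $F$. For $v\in Y$, let $P_v$ be the set of all $u$ such that $\{u,v\}=p(F)$ for some $F$. Then $|P_v|\leq D$, and $u\in P_v$ holds if and only if $v\in P_u$. By Lemma~\ref{lem:levels}(i), all elements of $P_v$ have the same level as $v$. Moreover, whether an element is spoiled depends only on the colours at its own level and at higher levels.

Put $N=D/(64m)$. We look for a $K$-colouring in which every $P_v$ contains at most $N$ spoiled elements, and we construct it from the highest level downwards. Suppose that all levels above $j$ have been coloured. Colour the elements of level $j$ independently and uniformly at random. For $v$ of level $j$, let $B_v$ be the event that more than $N$ elements of $P_v$ are spoiled.

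\begin{clm}\label{clm:tail}
If $D_0$ is large enough, then $\mathbb{P}(B_v)\leq 2D^{-6}$.
\end{clm}

\begin{proof}
Let $t=\lceil 3\log_2D\rceil$ and $s=\lceil N/(2t)\rceil$. Let $E$ be the event that some colour appears on at least $s$ elements of $P_v$. Since $D/s\leq 128mt$, for large $D$ we have
$$
\mathbb{P}(E)\leq K\Big(\frac{eD}{sK}\Big)^{s}\leq K\Big(\frac{128emt}{K}\Big)^{s}\leq K2^{-s}\leq D^{-6}.
$$

Consider the sequences $(u_1,F_1),\dots,(u_t,F_t)$ in which $u_i\in P_v\cap p(F_i)$ and the sets $F_i$ are pairwise disjoint. There are at most $D^{2t}$ of them. Let $Z$ count those in which every $F_i$ is monochromatic.

Fix one sequence and reveal all colours outside the pairs $p(F_i)$. As $r\geq 3$ and the sets are disjoint, each $F_i$ now has a coloured element. The $2t$ remaining elements have level $j$, and each must receive a prescribed colour. Hence $\mathbb{E}Z\leq (D^2/K^2)^t$.

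Suppose that $B_v$ occurs and $E$ does not. Then every colour appears on fewer than $N/(2t)$ elements of $P_v$. So there are at least $(N/2)^t$ sequences $u_1,\dots,u_t$ of spoiled elements of $P_v$ with distinct colours. For each $u_i$ choose a monochromatic $F_i$ with $u_i\in p(F_i)$. These sets have distinct colours, so they are pairwise disjoint. Thus $Z\geq (N/2)^t$, and Markov's inequality gives
$$
\mathbb{P}(B_v\setminus E)\leq\Big(\frac{2D^2}{NK^2}\Big)^{t}=\Big(\frac{128mD}{K^2}\Big)^{t}\leq 4^{-t}\leq D^{-6}.\qedhere
$$
\end{proof}

The event $B_v$ is determined by the colours of the elements of level $j$ in sets $F$ with $p(F)\cap P_v\neq\varnothing$. There are at most $rD^2$ such elements.

Conversely, fix an element $x$ of level $j$. If $x$ is one of these elements for $v$, then there are $F\ni x$ with $\ell(F)=j$ and $u\in p(F)$ with $v\in P_u$. By Lemma~\ref{lem:levels}(ii), this leaves at most $2r^2D^2\cdot 2\cdot D$ possibilities for $v$. Hence each $B_v$ is mutually independent of all but at most $4r^3D^5$ of the other events. For large $D$, Claim~\ref{clm:tail} and Theorem~\ref{thm:LLL} give a colouring of level $j$ for which no $B_v$ occurs.

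Once all levels are coloured, let $S$ be the set of spoiled elements. Every monochromatic set meets $S$, so $\chi(\cF[Y\setminus S])\leq K$. If $F\subseteq S$ and $v\in p(F)$, then the other element of $p(F)$ is one of the at most $N$ spoiled elements of $P_v$. Hence there are at most $mN=D/64$ such sets $F$ for each $v$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:marked}}

Let $D_0$ be as in Lemma~\ref{lem:round}, and put $C=\max\{2\sqrt{D_0},\,64\sqrt m\}$. We use induction on $\lfloor D\rfloor$.

If $D<D_0$, then the marked pairs form a pairing graph of maximum degree at most $D$. So $\chi(\cF)\leq D+1\leq C\sqrt D$.

If $D\geq D_0$, apply Lemma~\ref{lem:round} to both $Y_0$ and $Y_1$, and apply the induction hypothesis to the two resulting sets $S$. Since $K\leq 24\sqrt{mD}$, inequality~\eqref{eq:subadditive} gives
$$
\chi(\cF)\leq 2\Big(24\sqrt{mD}+C\sqrt{D/64}\Big)=\Big(48\sqrt m+\frac C4\Big)\sqrt D\leq C\sqrt D.\eqno\Box
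$$

\section{Counterexamples}\label{sec:counter}

In this section we prove Theorem~\ref{thm:counter}. Both parts use the idea behind the Box Game of Chv\'atal and Erd\H{o}s~\cite{CE}: for $b\geq 2$, Breaker can make progress in two places at once, while Maker can answer in only one.

\begin{proof}[Proof of Theorem~\ref{thm:counter}(a)]
In a $(b+1)$-colouring of $G$, each of the $b+2$ stars has two edges of the same colour. For two of the stars this colour is the same. Hence $G\rightarrow_{b+1}H$.

In the game, Maker needs two edges in each of two different stars. Call a star \emph{guarded} if Breaker claims an edge of it before Maker does. Whenever Maker first plays in a guarded star, at most $b$ of its edges remain free, and Breaker takes all of them. So Maker gets at most one edge in each guarded star. These exchanges do not affect the other stars, and we ignore them from now on.

Let Maker start in the star $A$. Breaker guards $b$ other stars, which leaves one untouched star $B$. If Maker's next move is in $A$, then Breaker guards $B$ and wins. Otherwise she plays in $B$, after which $A$ and $B$ have $b+1$ free edges each. As $b\geq 2$, Breaker can claim one edge in each of them. When Maker next plays in one of these two stars, he claims the $b$ free edges of the other one. So she gets two edges in at most one star.
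\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}(b)]
For $s\geq 1$, the \emph{$s$-game} is the $(1:2)$ game in which Maker may claim up to $s$ elements in her first turn. By induction on $k$ we find, for all $k,s\geq 1$, a hypergraph $\mathcal H(k,s)$ of chromatic number at least $k$ on which Breaker wins the $s$-game. For $k=1$, take a single element and no winning sets.

Let $\mathcal H(k,s+1)$ have $n$ elements. Take $s+3^n$ disjoint copies of it, and call them \emph{boxes}. The winning sets of $\mathcal H(k+1,s)$ are those of the boxes, together with all \emph{transversals}, that is, all sets with exactly one element in each box. If a $k$-colouring has no monochromatic winning set inside a box, then every box uses all $k$ colours, and so some transversal is monochromatic. Hence the chromatic number is at least $k+1$.

Call a box \emph{open} if Maker owns none of its elements. Suppose that, after her first turn, Maker plays in a box that is not open. Then Breaker answers in that box with his strategy for the $(s+1)$-game. When this first happens for a given box, Maker owns at most $s+1$ elements there, and he treats them as her first turn. Elements that he already owns can only help him. Thus Maker completes no winning set inside a box.

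Call all other turns of Breaker \emph{spare}. Before the first spare turn at least $3^n$ boxes are open, and between two consecutive spare turns exactly one box stops being open.

Suppose that before some spare turn there are $3M$ open boxes, in each of which Breaker owns $j<n$ elements. In each of the next $M$ spare turns, he picks two of them that are still open and have not yet been picked, and he claims one element in each. This is possible, because before the $i$-th of these turns at most $3(i-1)$ of the boxes are unavailable. At the following spare turn, at least $M$ of the $2M$ picked boxes are still open, and he owns $j+1$ elements in each.

After $n$ such phases Breaker owns a whole box, unless the game ends earlier with an open box. In both cases Maker has no transversal.
\end{proof}

\section{Concluding remarks and open problems}\label{sec:concluding}

\textbf{The optimal number of colours.}
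Let $q(H,b)$ be the least $q$ such that $G\rightarrow_q H$ implies $G\MBarrow_b H$ for every graph $G$. Theorem~\ref{thm:ramsey} shows that $q(H,b)$ is finite and at most polynomial in $b$. We also know that $q(K_3,b)=O(b)$, and that $q(2P_3,b)>b+1$ for $b\geq 2$. We expect the following form of Conjecture~\ref{conj:ABC} to be true, but we have not been able to prove it.

\begin{conjecture}
For every $r$ there is a constant $C$ such that $\chi(\cF)\leq Cb$ whenever Breaker wins the $(1:b)$ game on a hypergraph with winning sets of size at most $r$. In particular, $q(H,b)=O_H(b)$.
\end{conjecture}

By Proposition~\ref{prop:sharp}, this cannot be proved by lowering the degree bound in Theorem~\ref{thm:pairing}.

\medskip

\textbf{The dependence on $H$.}
Our counterexample to Conjecture~\ref{conj:ABC} is disconnected, and the hypergraphs in Theorem~\ref{thm:counter}(b) are not $H$-games. This leaves two questions.

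\begin{problem}
Is $q(H,b)\leq b+1$ for every connected graph $H$? Is $q(H,b)$ bounded by a function of $b$ alone?
\end{problem}

\medskip

\textbf{Odd cycles.}
Apply Theorem~\ref{thm:pairing} to the vertex sets of the odd cycles of length at most $r$ in a graph $G$. It shows that, if Breaker can prevent an odd cycle in the $(1:b)$ game on $V(G)$, then $V(G)$ splits into $O_r(b^{r-1})$ parts that induce no odd cycle of length at most $r$. The question of Duffus, {\L}uczak and R\"odl asks, for $b=2$, for a bound that covers all lengths at once. Our results do not answer it. By Theorem~\ref{thm:counter}(b), a positive answer has to use the structure of odd cycles.

\end{document}
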